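\documentclass[a4paper,11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{rmk}[defi]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defi]{Theorem}
\newtheorem{prop}[defi]{Proposition}
\newtheorem{lemma}[defi]{Lemma}

\DeclareMathOperator{\D}{div}
\newcommand{\mc}{\mathcal}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\begin{document}

\title{\textsc{\Large\textbf{Sharp Far Field Conditions in Incompressible Hydrodynamics}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\subsubsection*{Abstract}
{\footnotesize By a theorem of Cobb, a bounded Euler flow on $\R^d$ solves the Leray-projected equations if and only if $u(t)-u(0)$, or equivalently the pressure force, has zero mean at infinity. We determine the range of validity of this equivalence. It holds for all weak solutions that are $o(|x|^{1/2})$ in the mean. For solutions with a local energy inequality, it is enough that the initial datum be $o(|x|^{1/2})$ in the mean and the solution be $O(|x|)$. All these assumptions are sharp. We also give the far field condition which is equivalent to the projected equations when no growth assumption is made. Finally, we prove that flows of growth $O(h(|x|))$ can be selected from their initial data by some translation invariant Borel condition, of whatever form, if and only if $\int^\infty h(r)^2r^{-2}\dd r<\infty$.}

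\paragraph*{\small Mathematics Subject Classification:}{\footnotesize 35Q31 (primary); 35A02, 35Q35, 76B03 (secondary).}

\paragraph*{\small Keywords:}{\footnotesize Euler equations, Leray projection, unbounded solutions, far field condition, inertial frames.}

{\footnotesize\tableofcontents}

\section{Introduction}

This article deals with ideal fluids which fill the space $\R^d$, $d\geq2$, and whose velocity may grow at infinity. On a time interval $[0,T]$, they are governed by the Euler system
\begin{equation}\label{eq:Euler}
\begin{cases}
\partial_tu+\D(u\otimes u)+\nabla\pi=0\\
\D(u)=0.
\end{cases}
\end{equation}
The initial datum does not determine the solution. Indeed, every path $G:[0,T]\to\R^d$ turns a solution $(u,\pi)$ into another one,
\begin{equation}\label{eq:frame}
u^G(t,x)=u\big(t,x-G(t)\big)+G'(t),\qquad \pi^G(t,x)=\pi\big(t,x-G(t)\big)-G''(t)\cdot x,
\end{equation}
and the datum is unchanged if $G(0)=G'(0)=0$. A far field condition is needed to decide which of these reference frames is inertial. For bounded flows, Cobb \cite{Cobb} proved that the natural conditions all agree. We answer two questions. \textsl{Up to which growth do they still agree? Up to which growth is there any far field condition that determines the solution?}

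\subsection{Pressure and Leray Projection for Unbounded Flows}

To avoid assuming any regularity in time, we integrate \eqref{eq:Euler} and write it as
\begin{equation}\label{eq:int}
w+\D(F)+\nabla\Pi=0,\qquad w(t)=u(t)-u_0,\qquad F(t)=\int_0^tu\otimes u\dd s.
\end{equation}
The pressure impulse $\Pi(t)$ is $\int_0^t\pi\dd s$ when $\pi$ is locally integrable, but it exists for every weak solution (Section \ref{s:prelim}).

Let $E$ be the fundamental solution of $-\Delta$. The Leray projector $\P={\rm Id}+\nabla^2E\,*$ is a singular integral operator, which we understand as a principal value at infinity. Let $B_R=B(0,R)$, fix a radial $\theta\in\mc D(B_2)$ with $0\leq\theta\leq1$ and $\theta=1$ on $B_1$, and set
\[
\P_Rf=f+(\theta^R\nabla^2E)*f,\qquad \theta^R(x)=\theta(x/R).
\]
This is defined for every distribution $f$. We say that $u$ \textsl{solves the projected problem} if, for almost every $t$,
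\begin{equation}\label{eq:proj}
u(t)-u_0+\P_R\D\big(F(t)\big)\longrightarrow0\qquad\text{in }\mc D'(\R^d)\text{ as }R\to+\infty.
\end{equation}
For bounded flows this is the equation $\partial_tu+\P\D(u\otimes u)=0$ of \cite{Cobb}, because $\nabla\big((1-\theta^R)\nabla^2E\big)$ tends to zero in $L^1$.

For $\phi\in\mc S$ we write $\phi_R(x)=R^{-d}\phi(x/R)$. Fix a radial $\psi\in\mc S$ whose Fourier transform is compactly supported and equal to $1$ near the origin. Chemin's space $\mc S'_h$ consists of the $f\in\mc S'$ such that $\psi_R*f\to0$ in $\mc S'$ as $R\to+\infty$. We measure growth with $\jx=(1+|x|^2)^{1/2}$ and with the quadratic means
\[
[f]_R=\Big(R^{-d}\int_{B_R}|f|^2\dd x\Big)^{1/2}.
\]
Repeated indices are summed.

\subsection{Previous Results}

The main theorem of \cite{Cobb} concerns weak solutions $u\in C^0([0,T[;L^\infty)$. It states that the projected problem is equivalent to each of the conditions $u(t)-u(0)\in\mc S'_h$, $u(t)-u(0)\in{\rm BMO}^{-1}$, $\pi\in{\rm BMO}$, $\nabla\pi\in\mc S'_h$, and logarithmic growth of the low frequencies of $\pi$, the last three with suitable continuity in time. It unifies earlier criteria, such as those of J.~Kato \cite{Kato} and of Kukavica and Vicol \cite{KV}. Related results are due to Kelliher \cite{Kelliher} for plane flows, and to Bradshaw and Tsai \cite{BT} and Bradshaw and Kukavica \cite{BK} for Navier--Stokes flows with uniformly locally finite energy.

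For growing flows, the closest results are the following two. Fern\'andez-Dalgo and Lemari\'e-Rieusset \cite{FL} consider Navier--Stokes solutions, for $d=2,3$, such that
\begin{equation}\label{eq:FL}
\int_0^T\!\!\int|u|^2\jx^{-d-1}\dd x\dd t<+\infty.
\end{equation}
They characterize the Leray pressure force by its vanishing mean at infinity, and show that it is the actual pressure force in a suitable frame. Cobb and Koch \cite{CK} assume $[u]_R=O(R^\alpha)$ with $\alpha<1/2$, and prove that the Leray formula for the pressure is equivalent to $u(t)-u(0)\in\mc S'_h$ and to $\nabla\pi\in\mc S'_h$. In both works the assumption bears on the solution, and makes the integral defining $\P\D(u\otimes u)$ absolutely convergent at infinity.

On the other hand, Chae and Wolf \cite{CW} solve \eqref{eq:Euler} locally in time in a Campanato space which allows linear growth. In view of this, it is suggested in \cite{CK} that square root growth is probably not optimal. The frame is however fixed in \cite{CW} by a condition attached to the origin, and not by a condition at infinity.

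\subsection{Main Results}

We call a solution \textsl{dissipative} if it satisfies the local energy inequality (Definition \ref{d:diss}). Every $C^1$ solution is dissipative.

\begin{thm}\label{t:main}
Let $u\in L^2_{\rm loc}([0,T]\times\R^d)$ be a weak solution of \eqref{eq:Euler} with initial datum $u_0\in L^2_{\rm loc}\cap\mc S'$. Make one of the following two assumptions, where $R\to+\infty$:
\begin{enumerate}
\item[(A)] $\int_0^T[u(t)]_R^2\dd t=o(R)$;
\item[(B)] $u$ is dissipative, $|u(t,x)|\leq C\jx$, and $[u_0]_R^2=o(R)$.
\end{enumerate}
Then the following assertions, each understood for almost every $t$, are equivalent:
\begin{enumerate}[(i)]
\item $u$ solves the projected problem \eqref{eq:proj};
\item $u(t)-u_0\in\mc S'_h$;
\item $u(t,Rx)-u_0(Rx)\to0$ in $\mc S'$;
\item the pressure is sublinear, in the sense that $R^{-1}\Pi(t,Rx)\to0$ in $\mc D'$;
\item $\nabla\Pi(t)\in\mc S'_h$;
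\item $\nabla\Pi(t)=\lim_{R}\nabla(-\Delta)^{-1}\partial_j\partial_k\big(\one_{B_R}F_{jk}(t)\big)$ in $\mc D'$.
\end{enumerate}
Under assumption (B), each of these assertions implies (A).
\end{thm}

\begin{rmk}
Assumption (A) is strictly weaker than \eqref{eq:FL}. For instance, it allows the growth $(|x|/\log|x|)^{1/2}$. Assumption (B) covers all $C^1$ solutions with bounded gradient whose datum is $o(|x|^{1/2})$. If $u\in L^2([0,T];L^\infty)$, then $F(t)$ is bounded, and \textit{(vi)} gives back the conditions $\Pi(t)\in{\rm BMO}$ and $u(t)-u_0\in{\rm BMO}^{-1}$ of \cite{Cobb}, in integrated form.
\end{rmk}

The next result shows that each assumption is sharp.

\begin{thm}\label{t:sharp}
Let $d\geq2$ and let $h:\R_+\to[1,+\infty[$ be non-decreasing.
\begin{enumerate}
\item There are three smooth solutions with the same initial datum, with $|u|\leq C\jx^{1/2}$ and bounded space derivatives, such that among \textit{(i)}, \textit{(ii)} and \textit{(v)}, the first satisfies only \textit{(i)}, the second only \textit{(ii)}, and the third only \textit{(v)}.
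\item If $h(r)$ is not $o(r^{1/2})$, some smooth steady solution with $|u|\leq Ch(|x|)$ satisfies \textit{(ii)} but not \textit{(iv)}.
\item If $h(r)$ is not $O(r)$, some smooth solution with $|u|\leq Ch(|x|)$ and $[u_0]_R^2=o(R)$ satisfies \textit{(ii)} but not \textit{(iv)}.
\item Some weak solution with $u_0=0$ and $|u|\leq C\jx^{1/2}$ satisfies \textit{(ii)} but not \textit{(v)}.
\end{enumerate}
\end{thm}

Past these thresholds, neither \textit{(ii)} nor \textit{(v)} characterizes the projected problem. One particular combination of the two always does. Identifying $\theta$ with its radial profile, define the radial function
\[
\rho(x)=-\int_{|x|}^{\infty}\frac{\theta'(s)}{|B_s|}\dd s,\qquad\text{so that }\rho\in\mc D(B_2)\text{ and }\int\rho=1.
\]

\begin{thm}\label{t:all}
A weak solution $u\in L^2_{\rm loc}([0,T]\times\R^d)$ of arbitrary growth solves the projected problem if and only if, for almost every $t$,
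\[
\rho_R*\big(u(t)-u_0-(d-1)\nabla\Pi(t)\big)\longrightarrow0\qquad\text{in }\mc D'\text{ as }R\to+\infty.
\]
\end{thm}

We come to the second question. One could hope that a better condition, perhaps non-linear, selects exactly one solution among all sublinear flows. To examine this, let $h:\R_+\to[1,+\infty[$ be non-decreasing, with $h(2r)\leq Ch(r)$ and $h(r)=o(r)$. Let $\mc X_h$ be the set of solutions $u\in C^1([0,T]\times\R^d)$ such that $\sup|u(t,x)|/h(|x|)<+\infty$, with the topology of locally uniform convergence.

\begin{defi}
A \textsl{far field condition} in $\mc X_h$ is a Borel subset $\mc F\subset\mc X_h$ which is invariant under translations in space. It is \textsl{determining} if, for every $u\in\mc X_h$ with bounded gradient, exactly one element of $\mc F$ has the initial value $u(0)$.
\end{defi}

\begin{thm}\label{t:nogo}
There is a determining far field condition in $\mc X_h$ if and only if
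\begin{equation}\label{eq:Dini}
\int_1^{\infty}\frac{h(r)^2}{r^2}\dd r<+\infty.
\end{equation}
If \eqref{eq:Dini} holds, the condition $u(t)-u(0)\in\mc S'_h$ is determining. If it fails, there are smooth solutions $u_\omega\in\mc X_h$ with bounded space derivatives, indexed by sequences of fair coin tosses $\omega\in\{0,1\}^{\mathbb N}$, with the following property: a far field condition which allows at most one solution for each datum $u_\omega(0)$ allows none for almost every $\omega$.
\end{thm}

The existence of a good frame under \eqref{eq:Dini} is essentially contained in \cite{FL}; the new part is the converse. It shows that, from square root growth onwards, a measurable way of fixing the frame has to break translation invariance, as the one in \cite{CW} does.

\medskip

We use several ideas from elsewhere. Lemma \ref{l:kernel} is a smooth version of Constantin's local formulas \cite{Constantin}. The proof under (B) combines energy estimates in large balls, as in \cite{CK}, with oscillations around affine fields, as in \cite{CW}. Carrying compactly supported vortices by a locally uniform flow is a device of Crouseilles and Faou \cite{CF}. Lastly, Theorem \ref{t:nogo} is in the spirit of the non-existence results for equivariant Borel inverses of Slutsky, Sodin and Wennman \cite{SSW}.

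\section{Preliminary Definitions}\label{s:prelim}

\subsection{Weak and Dissipative Solutions}

\begin{defi}
Let $u_0\in L^2_{\rm loc}$ be divergence-free. A divergence-free $u\in L^2_{\rm loc}([0,T]\times\R^d)$ is a \textsl{weak solution} with datum $u_0$ if, for all divergence-free $\phi\in\mc D([0,T[\times\R^d)$,
\[
\int_0^T\!\!\int\big\{\partial_t\phi\cdot u+\nabla\phi:u\otimes u\big\}\dd x\dd t+\int u_0\cdot\phi(0)\dd x=0.
\]
\end{defi}

By using a countable dense family of test functions, we see that $w(t)+\D F(t)$ is curl-free for almost every $t$. Hence \eqref{eq:int} holds for some $\Pi(t)\in\mc D'(\R^d)$. It is unique up to a constant, which affects none of our statements.

\begin{defi}\label{d:diss}
A weak solution is \textsl{dissipative} if it is locally bounded on $[0,T]\times\R^d$ and there is $\pi\in L^1_{\rm loc}([0,T]\times\R^d)$ such that, after extension by zero to $t<0$,
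\begin{gather*}
\partial_tu+\D(u\otimes u)+\nabla\pi=\delta_0(t)\otimes u_0,\\
\partial_t\tfrac12|u|^2+\D\big((\tfrac12|u|^2+\pi)u\big)\leq\delta_0(t)\otimes\tfrac12|u_0|^2
\end{gather*}
in $\mc D'(]-\infty,T[\times\R^d)$.
\end{defi}

A dissipative solution has a representative which is weakly continuous in time, with $u(0)=u_0$, and we always use it. We recall the classical relative energy inequality. Let $U$ be divergence-free, with $U$ and $\nabla U$ continuous and $\partial_tU\in L^1([0,T];L^\infty_{\rm loc})$. Let $p\in L^1([0,T];C^1_{\rm loc})$, and set
\[
v=u-U,\qquad f=\partial_tU+U\cdot\nabla U+\nabla p.
\]
Then
\begin{equation}\label{eq:rel}
\begin{split}
\frac12\int\theta^R|v(t)|^2\leq\frac12\int\theta^R|v(0)|^2&+\int_0^t\!\!\int\Big(\frac12|v|^2u+(\pi-p)v\Big)\cdot\nabla\theta^R\\
&-\int_0^t\!\!\int\theta^R\,(v\cdot\nabla U+f)\cdot v.
\end{split}
\end{equation}
This follows by testing the energy inequality with $\theta^R$, the momentum equation with $-\theta^RU$, and $\D(u)=0$ with $\frac12\theta^R|U|^2$. The two terms containing $p$ cancel because $\D(v)=0$.

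\subsection{The Truncated Leray Projector}

\begin{lemma}\label{l:kernel}
For every divergence-free $w\in\mc D'$ and every scalar $q\in\mc D'$,
\begin{equation}\label{eq:PR}
\P_Rw=w-\frac1d\rho_R*w,\qquad\P_R\nabla q=\frac{d-1}{d}\rho_R*\nabla q.
\end{equation}
If moreover $-\Delta q=\partial_j\partial_kN_{jk}$ with $N\in L^2_{\rm loc}$, then for all $m\geq0$,
\begin{gather}
[q-\rho_R*q]_{2R}\leq C[N]_{4R},\label{eq:near}\\
\sup_{B_{2R}}\big|\nabla^m(\rho_R-\rho_{2R})*q\big|\leq C_mR^{-d-m}\int_{B_{6R}}|N|.\label{eq:far}
\end{gather}
\end{lemma}

\begin{proof}
Let $V=\theta^R\nabla E+\frac1d\rho_Rx$. We have $\nabla E=-x/(d|B_{|x|}|)$ and $\nabla\rho_R=\nabla\theta^R/|B_{|x|}|$. So, when $V$ is differentiated, the terms containing $\nabla\theta^R$ and $\nabla\rho_R$ cancel:
\[
\Gamma^R_{jk}:=\theta^R\partial_j\partial_kE+\frac1d\rho_R\delta_{jk}=\partial_jV_k=\partial_kV_j,\qquad\D(V)=\rho_R-\delta_0.
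\]
It follows that $\Gamma^R_{jk}*w_k=V_j*\D(w)=0$ and $\Gamma^R_{jk}*\partial_kq=\D(V)*\partial_jq$. As $\P_Rf=f+\Gamma^R*f-\frac1d\rho_R*f$, this proves \eqref{eq:PR}.

Next, $V$ is the gradient of a compactly supported radial function $Y$, and $-\Delta Y=\delta_0-\rho_R$. Therefore
\[
q-\rho_R*q=Y*(-\Delta q)=\Gamma^R_{jk}*N_{jk}.
\]
The kernel $\Gamma^R$ is supported in $B_{2R}$, and its Fourier transform is bounded uniformly in $R$. This gives \eqref{eq:near}. Finally, $\Gamma^{2R}-\Gamma^R=\Phi_R$ for a fixed $\Phi\in\mc D(B_4)$, which gives \eqref{eq:far}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:all}]
Apply $\P_R$ to $\D(F)=-w-\nabla\Pi$ and use \eqref{eq:PR}. For every $R>0$, we obtain
\begin{equation}\label{eq:exact}
w+\P_R\D(F)=\frac1d\,\rho_R*\big(w-(d-1)\nabla\Pi\big).
\end{equation}
The theorem follows by letting $R\to+\infty$.
\end{proof}

\section{Proof of the Main Result}

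We first prove Theorem \ref{t:main} under assumption (A), and then reduce (B) to (A).

\subsection{Equivalence of the Conditions: Square Root Growth}

Under (A), for almost every $t$, we have $w(t)\in\mc S'$ and $\int_{B_R}|F(t)|=o(R^{d+1})$. It is thus enough to prove the following statement, in which time is fixed.

\begin{prop}\label{p:A}
Let $w\in\mc S'$ be divergence-free and let $F\in L^1_{\rm loc}$ satisfy $\int_{B_R}|F|=o(R^{d+1})$. If $w+\D(F)+\nabla\Pi=0$, then assertions \textit{(i)}--\textit{(vi)} for $(w,F,\Pi)$ are equivalent.
\end{prop}

\begin{proof}
A dyadic decomposition shows that
\[
\epsilon(R):=R\int\frac{|F(y)|}{(R+|y|)^{d+2}}\dd y\leq C\sum_{k\geq0}\frac{2^{-k}}{(2^kR)^{d+1}}\int_{B_{2^kR}}|F|\longrightarrow0.
\]
Below, $\|\cdot\|$ is a large enough continuous seminorm on $\mc S$. For $\phi\in\mc S$,
\begin{equation}\label{eq:divF}
|\langle\D(F),\phi_R\rangle|\leq\|\phi\|\,\epsilon(R).
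\end{equation}

The distribution $K_{jk}=\nabla\partial_j\partial_kE$ is odd and homogeneous of degree $-d-1$. It is the sum of $\theta K_{jk}$, which has compact support, and of a smooth function whose gradient is $O(\jx^{-d-2})$. By the mean value theorem,
\begin{equation}\label{eq:K}
\Big|K*\phi_R(y)-\one_{|y|>R}\,K(y)\int\phi\Big|\leq\frac{R\,\|\phi\|}{(R+|y|)^{d+2}}
\end{equation}
holds for $R=1$, and then for all $R$ by scaling. Define
\[
Z_R=K_{jk}*(\one_{B_R}F_{jk}),\qquad c_R=\int_{1<|y|<R}K_{jk}F_{jk}\dd y\in\R^d.
\]
Note that $Z_R$ is the quantity appearing in \textit{(vi)}. The vectors $c_R$ need not converge. However, by \eqref{eq:K} with $R=1$, the sum $Z_R+c_R$ converges in $\mc S'$ to the distribution $Z$ given by
\[
\langle Z,\phi\rangle=-\int F_{jk}(y)\Big\{K_{jk}*\phi(y)-\one_{|y|>1}K_{jk}(y)\int\phi\Big\}\dd y.
\]
Hence $Z$ is curl-free and $\D(Z)=-\partial_j\partial_kF_{jk}=\Delta\Pi$. So the tempered distribution $H=\nabla\Pi-Z$ is a harmonic polynomial. Using \eqref{eq:K} again, we get for $R\geq1$
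\begin{equation}\label{eq:blow}
\Big|\langle\nabla\Pi-H,\phi_R\rangle-c_R\int\phi\Big|\leq\|\phi\|\,\epsilon(R).
\end{equation}
By \eqref{eq:divF}, the same bound holds with $-w$ in place of $\nabla\Pi$.

Now let $\phi$ be radial with $\int\phi=1$, so that $\phi_R*H=H$ by the mean value property. Applying these bounds to the test function $\phi(x/R-\cdot)$, we find that, for some $m$,
\begin{equation}\label{eq:mean}
|\phi_R*\nabla\Pi-H-c_R|(x)+|\phi_R*w+H+c_R|(x)\leq C\epsilon(R)\langle x/R\rangle^m.
\end{equation}

We claim that all six assertions are equivalent to
\begin{equation}\label{eq:star}
H\text{ is constant, and }H+c_R\longrightarrow0.
\end{equation}
This condition means that $H+c_R\to0$ in $\mc D'$, or equivalently in $\mc S'$. For \textit{(ii)} and \textit{(v)}, the claim follows from \eqref{eq:mean} with $\phi=\psi$. For \textit{(i)}, it follows from \eqref{eq:exact} and \eqref{eq:mean} with $\phi=\rho$. For \textit{(vi)}, it follows from $\nabla\Pi-Z_R=H+c_R+o(1)$.

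If \eqref{eq:star} holds, then \eqref{eq:blow} shows that $w(R\,\cdot)$ and $(\nabla\Pi)(R\,\cdot)$ tend to zero in $\mc S'$. This gives \textit{(iii)}. It also gives \textit{(iv)}, since for $\phi\in\mc D$,
\[
\frac{\rm d}{{\rm d}R}\langle\Pi,\phi_R\rangle=\langle\partial_j\Pi,(x_j\phi)_R\rangle\longrightarrow0.
\]
Conversely, by \eqref{eq:blow}, each of \textit{(iii)} and \textit{(iv)} implies that $H(R\,\cdot)+c_R\to0$ in $\mc D'$. As $H$ is a polynomial, this forces \eqref{eq:star}.
\end{proof}

\begin{rmk}
Neither Proposition \ref{p:A} nor identity \eqref{eq:exact} uses the form of $F$. Both apply as they stand to the momentum equation of ideal MHD and to the Els\"asser equations studied in \cite{Cobb}.
\end{rmk}

\subsection{Equivalence of the Conditions: Linear Growth}

A dissipative solution of linear growth inherits the growth of its datum, up to a linear field.

\begin{prop}\label{p:B}
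Let $u$ be dissipative, with $|u|\leq C\jx$ and $[u_0]_R^2=O(R)$. There is a bounded trace-free matrix $M(t)$ such that
\[
\sup_{0\leq t\leq T}\,[u(t)-M(t)x]_R^2=O(R).
\]
The same holds with $o(R)$ in both the assumption and the conclusion.
\end{prop}

\begin{proof}
\textbf{Step 1: affine approximations.} Let $\mc A_Rg$ be the first order Taylor polynomial of $\rho_R*g$ at the origin. The operator $\mc A_R$ fixes affine maps, preserves the divergence-free condition, and satisfies $|\mc A_Rg(x)|\leq C(1+|x|/R)[g]_{2R}$. For $R\geq1$, define the bounded quantities
\[
e(t,R)=\frac1R\inf_{A\text{ affine}}[u(t)-A]_R,\qquad e^*(t,R)=\sup_{r\geq R}e(t,r).
\]
Since $u-\mc A_Ru=({\rm Id}-\mc A_R)(u-A)$ and $\mc A_Ru-\mc A_{2R}u=\mc A_R(u-\mc A_{2R}u)$, we have
\begin{equation}\label{eq:camp}
[u-\mc A_Ru]_{2R}\leq CR\,e^*(t,R),\qquad|\mc A_{2R}u-\mc A_Ru|\leq C(R+|x|)\,e^*(t,R).
\end{equation}
Our goal is the inequality
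\begin{equation}\label{eq:gron}
e(t,R)^2\leq Ce^*(0,R)^2+C\int_0^te^*(s,R)^2\dd s,
\end{equation}
with $C$ independent of $R\geq1$. The rescaled solution $u(t,Rx)/R$ is dissipative and obeys the same bound $C\jx$, so we may take $R=1$.

Write $e^*=e^*(t,1)$, $U=\mc A_1u$, $v=u-U$ and $N=u\otimes u-U\otimes U$. Then $|U|\leq C\jx$, $|\nabla U|\leq C$ and $|N|\leq C\jx|v|$. Summing \eqref{eq:camp} over dyadic scales gives
\begin{equation}\label{eq:N}
[v]_{2^k}\leq Ck\,2^ke^*,\qquad[N]_{2^k}\leq Ck\,4^ke^*\qquad(k\geq1).
\end{equation}

\textbf{Step 2: the pressure.} The function $q=\pi+\frac1{2d}{\rm tr}\big((\nabla U)^2\big)|x|^2$ solves $-\Delta q=\partial_j\partial_kN_{jk}$. Because $u$ grows at most linearly,
\[
\nabla^3\rho_r*q=-\nabla^2\rho_r*\big(\partial_tu+\D(u\otimes u)\big)\longrightarrow0\qquad\text{in }\mc D'(]0,T[\times\R^d)
\]
as $r\to+\infty$. So we may sum \eqref{eq:far} over all scales $2^k$. By \eqref{eq:N}, for almost every $t$,
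\[
\sup_{B_2}|\nabla^3\rho*\pi|=\sup_{B_2}|\nabla^3\rho*q|\leq C\sum_{k\geq0}(k+3)2^{-k}e^*\leq Ce^*.
\]
Let $p$ be the second order Taylor polynomial of $\rho*\pi$ at the origin. The functions $\pi-\rho*\pi$ and $q-\rho*q$ differ by a constant. After adding this constant to $p$, the last inequality and \eqref{eq:near} yield $[\pi-p]_2\leq Ce^*$.

\textbf{Step 3: relative energy.} We have $\nabla p=\mc A_1\nabla\pi$, and $U\cdot\nabla U$ is affine. Applying $\mc A_1$ to the momentum equation shows that $U$ is absolutely continuous in time and that
\[
f=\partial_tU+U\cdot\nabla U+\nabla p=-\mc A_1\D(N).
\]
Hence $|f|\leq Ce^*$ on $B_2$. Every space integral on the right of \eqref{eq:rel}, with $R=1$, is now bounded by $C(e^*)^2$, and \eqref{eq:gron} follows.

\textbf{Step 4: conclusion.} Take the supremum of \eqref{eq:gron} over all radii larger than $R$, and apply Gr\"onwall's lemma. We get
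\[
e^*(t,R)\leq C\eta(R),\qquad\eta(R)=\sup_{r\geq R}\frac{[u_0]_r}{r}=O(R^{-1/2}).
\]
Write $\mc A_{2^k}u=b_k+M_kx$. By \eqref{eq:camp}, $|M_{k+1}-M_k|\leq C\eta(2^k)$ and $|b_{k+1}-b_k|\leq C2^k\eta(2^k)$. So $M_k(t)$ converges uniformly to a trace-free matrix $M(t)$, and
\[
[u(t)-M(t)x]_{2^k}\leq C+C\sum_{j\geq0}\min(2^j,2^k)\,\eta(2^j).
\]
This is $O(2^{k/2})$, and it is $o(2^{k/2})$ if $\eta(R)=o(R^{-1/2})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main} under (B)]
Let $M$ be as in Proposition \ref{p:B}. We show that each of the six assertions implies
\begin{equation}\label{eq:M}
|M(t)|\leq C\int_0^t|M(s)|^2\dd s\qquad\text{for almost every }t.
\end{equation}
Since $M$ is bounded, this gives $M=0$. Then (A) holds, and Proposition \ref{p:A} ends the proof.

By Proposition \ref{p:B},
\[
R^{-1}w(t,Rx)\longrightarrow M(t)x,\qquad R^{-2}F(t,Rx)\longrightarrow F^\infty(x):=\int_0^tMx\otimes Mx\dd s
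\]
in $L^1_{\rm loc}$, and both families are bounded by $C\jx^2$. Set $\widetilde M=M(t)+\int_0^tM^2\dd s$. As $\D(Mx\otimes Mx)=M^2x$, we get $R^{-1}(\nabla\Pi)(Rx)\to-\widetilde Mx$ in $\mc S'$. Likewise, for $\phi\in\{\rho,\psi\}$, the Jacobian matrices of $\phi_R*w$ and $\phi_R*\nabla\Pi$ converge locally uniformly to $M(t)$ and $-\widetilde M$.

Therefore \textit{(ii)} and \textit{(iii)} each imply $M(t)=0$, while \textit{(iv)} and \textit{(v)} each imply $\widetilde M=0$. By \eqref{eq:exact}, assertion \textit{(i)} implies $M(t)+(d-1)\widetilde M=0$. In all these cases \eqref{eq:M} holds.

Finally, \textit{(vi)} implies that
\[
\nabla^2\rho_r*\Pi(0)=\lim_{R\to+\infty}\int_{B_R}\nabla^2\partial_j\partial_k(\rho_r*E)(y)\,F_{jk}(y)\dd y.
\]
The kernel is $O\big((r+|y|)^{-d-2}\big)$ and $\int_{B_R}|F-F^\infty|=O(R^{d+3/2})$, so $F-F^\infty$ contributes $O(r^{-1/2})$. Outside $B_{2r}$ the kernel equals $\nabla^4E$. On each sphere this is a spherical harmonic of degree four, hence orthogonal to the quadratic polynomial $F^\infty$. Thus $F^\infty$ contributes only in $B_{2r}$, and by at most $C\int_0^t|M|^2$. Letting $r\to+\infty$ gives $|\widetilde M|\leq C\int_0^t|M|^2$, and \eqref{eq:M} follows.
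\end{proof}

\section{Optimality of the Assumptions}\label{s:sharp}

All our examples are plane flows. They are extended to $\R^d$ as flows which do not depend on $x_3,\dots,x_d$ and have no component in those directions. This preserves all the growth conditions. We identify $\R^2$ with $\mathbb C$.

\subsection{Gluing Vortices}

Every circular flow $g(|x|)\,ix$ is a steady solution. We will use the vortices
\[
S_r(x)=\theta(x/r)\,ix,
\]
which are supported in $B_{2r}$ and rotate rigidly in $B_r$. A smooth divergence-free field solves \eqref{eq:Euler} if and only if it transports its vorticity, and this is a local property. Together with \eqref{eq:frame}, this gives two rules for a smooth solution $u$ and a smooth path $z(t)$.
\begin{enumerate}
\item[(G1)] If $W$ is a smooth solution and $u=z'(t)$ near the support of $W(t,\cdot-z(t))$, then $u+W(t,\cdot-z(t))$ is a solution.
\item[(G2)] If $\alpha,\beta\in\R$ and $u=z'(t)+i\beta(x-z(t))$ near the support of $S_r(\cdot-z(t))$, then $u+\alpha S_r(\cdot-z(t))$ is a solution.
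\end{enumerate}
Indeed, near the support in question, the sum is the transform \eqref{eq:frame} of $W$, or of a circular flow. Elsewhere it equals $u$.

\medskip

Next, tile each strip $n^2\leq x_1\leq(n+1)^2$, $n\geq0$, by squares $Q$ of side $\ell_Q=2n+1$, and call $x_Q$ their centers. For $f\in L^\infty(\R^2)$ supported in $B_{1/2}$, set
\[
f^\sharp(x)=\sum_Q\ell_Q^2\,f\Big(\frac{x-x_Q}{\ell_Q}\Big).
\]

\begin{lemma}\label{l:cells}
If $\phi\in\mc S(\R^d)$ is radial and $\int\phi=1$, then $\phi_R*\nabla f^\sharp\to2\big(\int f\big)e_1$ locally uniformly. These functions are bounded by $C\jx$ for $R\geq1$, so the convergence also holds in $\mc S'$.
\end{lemma}

\begin{proof}
The average of $f^\sharp$ on $Q$ is $\ell_Q^2\int f$, and $|\ell_Q^2-4x_1|\leq3\ell_Q$ on $Q$. The squares $Q/R$ which meet a fixed compact set have diameter $O(R^{-1/2})$. Hence $R^{-1}f^\sharp(Ry)$, which is bounded by $C\langle y\rangle$, converges weakly to $4\big(\int f\big)\max(y_1,0)$. It remains to pass to the limit in
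\[
\phi_R*\nabla f^\sharp(x)=\int(\nabla\phi)\Big(\frac xR-y\Big)\,\frac{f^\sharp(Ry)}{R}\dd y
\]
and to use $\int_{y_1>0}\phi=1/2$.
\end{proof}

\subsection{Proof of Theorem \ref{t:sharp}}

Let $S=S_{1/4}$. Its pressure $P(x)=-\int_{|x|}^\infty\theta(4s)^2s\dd s$ is non-positive and supported in $B_{1/2}$. In points 2 and 3 we use the following observation: \textit{(iv)} fails for a plane flow with $\Pi\leq0$ as soon as
\begin{equation}\label{eq:fail}
\int_{B_{3r_n}}|\Pi(t)|\dd x\geq c(t)\,r_n^3>0\qquad\text{along a sequence }r_n\to+\infty.
\end{equation}
To see this, test $r_n^{-1}\Pi(t,r_nx)$ with a non-negative cut-off function.

\medskip

\textbf{Point 1.} The field $u=\sum_Q\ell_QS\big((x-x_Q)/\ell_Q\big)$ is a smooth steady solution with pressure $P^\sharp$. It is $O(\jx^{1/2})$ and its derivatives are bounded. Let $b=2\big(\int P\big)e_1\neq0$. For $\kappa\in\R$, consider the solution $u^G$ with $G(t)=\frac12\kappa t^2b$, whose datum is $u$. For $\phi\in\{\rho,\psi\}$, we have $|\phi_R*(u(\cdot-G)-u)|\leq CR^{-1/2}\jx$. By \eqref{eq:frame} and Lemma \ref{l:cells}, the solution $u^G$ therefore satisfies
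\[
\phi_R*w(t)\longrightarrow\kappa tb,\qquad\phi_R*\nabla\Pi(t)\longrightarrow(1-\kappa)tb\qquad\text{in }\mc S'.
\]
So \textit{(ii)} holds exactly for $\kappa=0$, and \textit{(v)} exactly for $\kappa=1$. By Theorem \ref{t:all}, \textit{(i)} holds exactly for $\kappa=1-1/d$.

\medskip

\textbf{Point 2.} Choose $c>0$ and $r_n\geq1$ with $r_{n+1}\geq4r_n$ and $h(r_n)\geq c\,r_n^{1/2}$. The field $u=\sum_nr_n^{1/2}S(x/r_n-2e_1)$ is a solution bounded by $Ch(|x|)$. It is steady, so \textit{(ii)} holds. Its pressure is $\sum_nr_nP(x/r_n-2e_1)$, which gives \eqref{eq:fail}.

\medskip

\textbf{Point 3.} We use thin jets to bring vortices in from far away. Choose $r_n\geq8$ with $r_{n+1}\geq4r_n$ and $h(r_n/2)\geq n^3r_n$. Set $\delta_n=n^{-5}$ and $z_{n,j}(t)=(n^2r_nt-j\delta_n,\,r_n)$, where $j$ ranges over the integers such that $nr_n\leq j\delta_n\leq2nr_n$. Define
\[
u=\sum_{n\geq1}\Big\{n^2r_n\,\theta\Big(\frac{|x_2-r_n|}{\delta_n}\Big)e_1+n^3r_n\sum_jS\Big(\frac{x-z_{n,j}(t)}{\delta_n}\Big)\Big\}.
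\]
By (G1) this is a smooth solution, and $|u|\leq Ch(|x|)$. Its pressure is $\sum_{n,j}n^6r_n^2P\big((x-z_{n,j})/\delta_n\big)\leq0$.

The $n$-th jet meets $B_R$ only if $r_n\leq2R$, and its energy there is $O(r_n^2R/n)$. The vortices it carries have total energy $O\big((nr_n)^3/n\big)$, and at $t=0$ they meet $B_R$ only if $nr_n\leq2R$. Summing these lacunary series, we get $\int_{B_R}|u_0|^2=o(R^3)$, as required.

The jets are steady, and the vortices of the $n$-th jet have compactly supported stream functions of total $L^1$ norm $O(n^4\delta_n^2r_n^2)=O(r_n^2)$. Hence $w(t)=\nabla^\perp\Psi$ with $\int_{B_R}|\Psi|=O(R^2)$. As in \eqref{eq:divF}, this implies \textit{(ii)}.

On the other hand, before the time $2/n$, each vortex of the $n$-th jet spends a time at least $n^{-2}$ inside $B_{3r_n}$. Their pressures have total $L^1$ norm at least $cn^2r_n^3$. So \eqref{eq:fail} holds for every $t>0$ and $n\geq2/t$.

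\medskip

\textbf{Point 4.} De Lellis and Sz\'ekelyhidi \cite{DS} construct a compactly supported distributional solution $(W,q)\in L^\infty(\R\times\R^2)$ of \eqref{eq:Euler} with $W\neq0$. After scaling, it is supported in $]0,T[\times B_{1/2}$. Then $u=\sum_Q\ell_QW\big(t,(x-x_Q)/\ell_Q\big)$ is a weak solution with $u_0=0$, $|u|\leq C\jx^{1/2}$ and pressure $q(t)^\sharp$.

Let $\Sigma(t)=\int_0^t(W\otimes W+q\,{\rm Id})\dd s$, so that $W=-\D(\Sigma)$ and $u=-\D(\Sigma^\sharp)$. The symmetric matrix $\int\Sigma_{jk}=\int x_jW_k$ is also antisymmetric, since $\D(W)=0$. It therefore vanishes, and Lemma \ref{l:cells} gives \textit{(ii)}. Taking its trace, we find that $\int_0^t\!\int q=-\frac12\int_0^t\!\int|W|^2$, which is non-zero for $t$ near $T$. By Lemma \ref{l:cells}, \textit{(v)} fails. \qed

\section{Application to the Euler Problem}

This section is devoted to Theorem \ref{t:nogo}. We write $\mc G$ for the separable Banach space of paths $G\in C^2([0,T];\R^d)$ with $G(0)=G'(0)=0$. The transforms $u\mapsto u^G$, $G\in\mc G$, preserve $\mc X_h$ and the initial value. For any two paths, $(u^{G_1})^{G_2}=u^{G_1+G_2}$.

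\subsection{Uniqueness up to a Change of Frame}

The next lemma reduces the selection of a solution to the selection of a frame. See \cite{CW} for a related result about Lipschitz solutions.

\begin{lemma}\label{l:unique}
Let $u,U\in\mc X_h$ have the same initial value. If $\nabla U$ is bounded and $|U|\leq C\jx^{1/2}$, then $u=U^G$ for a unique $G\in\mc G$.
\end{lemma}

\begin{proof}
Such a $G$ must solve $G'=\rho*u(t,0)-\rho*U(t,-G)$ with $G(0)=0$. The right-hand side is $C^1$ and globally Lipschitz in $G$, so this equation has a unique solution, which lies in $\mc G$. Replace $U$ by $U^G$. Then $v=u-U$ satisfies $\rho*v(t,0)=0$, and we have to show that $v=0$.

Since $u$ is sublinear, Proposition \ref{p:B} holds with $M=0$, so $[u(t)]_R\leq CR^{1/2}$ for $R\geq1$. Set $e(t)=\sup_{R\geq1}[v(t)]_R/R$, which is bounded, and $N=u\otimes u-U\otimes U$. From $|N|\leq(|u|+|U|)|v|$ we get
\[
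[N]_R\leq CR^2e,\qquad R^{-d}\int_{B_R}|N|\leq CR^{3/2}e.
\]
The difference $q$ of the two pressures satisfies $\partial_tv+\D(N)+\nabla q=0$. In particular, $\nabla\rho*q(0)=-\rho*\D(N)(0)=O(e)$, and $\nabla^2\rho_r*q\to0$ in $\mc D'(]0,T[\times\R^d)$ as $r\to+\infty$.

Let $R=2^k\geq1$. Sum \eqref{eq:far} with $m=1$ over the dyadic scales between $1$ and $R$, and with $m=2$ over those above $R$. This gives, for almost every $t$,
\[
|\nabla\rho_R*q(0)|\leq CR^{1/2}e,\qquad\sup_{B_{2R}}|\nabla^2\rho_R*q|\leq CR^{-1/2}e.
\]
Together with \eqref{eq:near}, we obtain $[q-\rho_R*q(0)]_{2R}\leq CR^2e$. Now apply \eqref{eq:rel}, taking for $p$ the pressure of $U$ plus $\rho_R*q(0)$, so that $f=0$. We find $[v(t)]_R^2\leq CR^2\int_0^te^2$. Hence $e(t)^2\leq C\int_0^te^2$, and $e=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nogo} when \eqref{eq:Dini} holds]
We have $h(r)^2/r\leq\int_r^\infty h(s)^2s^{-2}\dd s\to0$. So Proposition \ref{p:A} applies to every $u\in\mc X_h$ at every time, and we use the notation of its proof. By \eqref{eq:Dini}, $c_R(t)$ has a limit $c_\infty(t)$. By \eqref{eq:mean}, $\sup_{B_R}|H|\leq Ch(3R)=o(R)$, so $H(t)$ is constant in space. Thus
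\[
m_u(t):=\lim_{R\to+\infty}\rho_R*w(t,x)=-H(t)-c_\infty(t)
\]
exists and does not depend on $x$. By \eqref{eq:star}, it vanishes if and only if $w(t)\in\mc S'_h$.

We have $m_u=\langle w+\D(F)+Z,\rho\rangle-c_\infty$. Apart from $\langle w,\rho\rangle$, these terms are integrals of $F$ against kernels which are $O(\langle y\rangle^{-d-1})$. By \eqref{eq:Dini} and dominated convergence, $m_u$ is $C^1$ and $m_u(0)=0$. Moreover, $m_u$ is unchanged by translations of $u$, and $m_{u^G}=m_u+G'$ because $u$ is sublinear.

So $\mc F=\{u:m_u\equiv0\}$ is translation invariant. It is Borel, since $m_u(t)$ is a pointwise limit of continuous functions of $u$ and rational times suffice. If $\nabla u$ is bounded, Lemma \ref{l:unique} shows that the solutions in $\mc X_h$ with datum $u(0)$ are the $u^G$, $G\in\mc G$. Exactly one of them lies in $\mc F$, namely the one with $G'=-m_u$.
\end{proof}

\subsection{Flows with No Inertial Frame}

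We now assume that \eqref{eq:Dini} fails. The idea is that a flow of size $R$ and speed $h(R)$ can give its core an acceleration $h(R)^2/R$, and that these accelerations are not summable over the scales. We will build solutions containing identical, arbitrarily large regions whose relative acceleration is at least $2$. A measurable rule can hardly tell these regions apart, yet it has to assign different accelerations to them.

\begin{lemma}\label{l:wheel}
Let $R,\Omega>0$ and $\gamma(t)=2R(1-\cos\Omega t)e_1$. There is a smooth plane solution $J$, supported in $B_{64R}$, such that $J(t,x)=\gamma'(t)$ for $|x-\gamma(t)|<6R$, and $|\nabla^mJ|\leq C_m\Omega R^{1-m}$ for all $m\geq0$.
\end{lemma}

\begin{proof}
Set $z_1=2R$, $z_2=z_1-Re^{i\Omega t}$ and $z_3=z_2-Re^{-i\Omega t}=\gamma(t)$, and define
\[
J=\Omega S_{30R}(x-z_1)-2\Omega S_{14R}(x-z_2)+\Omega S_{6R}(x-z_3).
\]
The second term is supported in $B(z_1,30R)$, where the first one equals $i\Omega(x-z_1)=z_2'+i\Omega(x-z_2)$. The third term is supported in $B(z_2,14R)$, where the sum of the first two equals $z_2'-i\Omega(x-z_2)=z_3'-i\Omega(x-z_3)$. Applying (G2) twice, we see that $J$ is a solution. On $B(z_3,6R)$, the three terms add up to $z_3'$. The support and the bounds follow from the formula.
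\end{proof}

\begin{prop}\label{p:family}
Let $\tilde h(r)=\min(h(r),r^{1/2})$. There are smooth solutions $u_\omega$, depending continuously on $\omega\in\{0,1\}^{\mathbb N}$, with $|u_\omega|\leq C\tilde h(|x|)$ and $|\nabla^mu_\omega|\leq C_m$ for $m\geq1$, which have the following property. For each $n\geq1$, there are $L_n>0$ and $g_n\in\mc G$ with $|g_n''(0)|\geq2$ such that
\begin{equation}\label{eq:flip}
u_{\sigma_n\omega}=(u_\omega)^{-L_ne_1-g_n}\qquad\text{whenever }\omega_n=0.
\end{equation}
Here $\sigma_n$ changes the $n$-th digit of $\omega$.
\end{prop}

\begin{proof}
Set $R_k=64^k$, $h_k=\tilde h(R_k)$ and $a_k=h_k^2/R_k$. Since $h$ is non-decreasing and \eqref{eq:Dini} fails, $\sum_kh(R_k)^2/R_k=+\infty$. Therefore $\sum_ka_k=+\infty$ and $\tilde h\to+\infty$. Let $J_k$ and $\gamma_k$ be given by Lemma \ref{l:wheel} with $R=R_k$ and $\Omega=h_k/R_k\leq1$. On $[0,T]$,
\begin{equation}\label{eq:gamma}
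|J_k|\leq Ch_k,\qquad|\gamma_k|\leq4R_k,\qquad|\gamma_k'|\leq2Ta_k\leq2T8^{-k}h_k,\qquad\gamma_k''(0)=2a_ke_1.
\end{equation}
By (G1), the operation $W\mapsto J_k+W(t,\cdot-\gamma_k)$ turns a solution supported in $B_{R_k}$ into a solution supported in $B_{R_{k+1}}$.

\textbf{Step 1: compactly supported solutions.} Start from $W_0=0$ and $k_1=0$. Suppose that $W_{n-1}$ is a solution supported in $B_{R_{k_n}}$. Choose $I_n=\{k_n,\dots,l_n\}$ with $\sum_{k\in I_n}a_k\geq1$, and let $g_n=\sum_{k\in I_n}\gamma_k$. Then $g_n\in\mc G$ and $|g_n''(0)|\geq2$. Apply the above operation to $W_{n-1}$ for $k=k_n,\dots,l_n$ in turn. We obtain a solution $\widetilde W_n$, supported in $B_{R_{l_n+1}}$, such that
\begin{equation}\label{eq:Wtilde}
\widetilde W_n(t,y+g_n)=W_{n-1}(t,y)+\sum_{k\in I_n}J_k(t,y+\gamma_{k_n}+\dots+\gamma_k).
\end{equation}
Choose $L_n\geq4R_{l_n+1}$ so large that
\begin{equation}\label{eq:L}
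\|W_{n-1}\|_{L^\infty}+\|\widetilde W_n\|_{L^\infty}\leq2^{-n}\tilde h(L_n/2),
\end{equation}
and then $k_{n+1}$ with $R_{k_{n+1}}\geq2L_n$. The two terms of
\[
W_n=W_{n-1}+\widetilde W_n(t,\cdot-L_ne_1)
\]
have disjoint supports, so $W_n$ is a solution, supported in $B_{R_{k_{n+1}}}$. It contains two copies of $W_{n-1}$, one at rest and one moving along $L_ne_1+g_n$. At each gluing, the gradients of the two summands have disjoint supports. Hence $|\nabla^mW_n|\leq\sup_k\|\nabla^mJ_k\|_{L^\infty}\leq C_m$ for $m\geq1$.

\textbf{Step 2: choosing a copy at each level.} For $\omega\in\{0,1\}^{\mathbb N}$, define
\[
X_n=\sum_{j=1}^n\omega_j(L_je_1+g_j),\qquad u_n=(W_n)^{-X_n}.
\]
We have $|g_n|\leq5R_{l_n}\leq L_n/4$, so that $|X_n|\leq2L_n\leq R_{k_{n+1}}$ by induction. With $y=x+X_{n-1}(t)$, identity \eqref{eq:Wtilde} gives
\[
(u_n-u_{n-1})(t,x)=\begin{cases}\widetilde W_n(t,y-L_ne_1)&\text{if }\omega_n=0,\\[2pt]W_{n-1}(t,y+L_ne_1+g_n)+\sum_{k\in I_n}D_k(t,x)&\text{if }\omega_n=1,\end{cases}
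\]
where $D_k=J_k(t,y+\gamma_{k_n}+\dots+\gamma_k)-\gamma_k'$.

The terms containing $\widetilde W_n$ and $W_{n-1}$ vanish for $|x|\leq L_n/2$. By \eqref{eq:L}, they are bounded by $2^{-n}\tilde h(|x|)$. Next, $D_k=J_k(t,x+\zeta+\gamma_k)-\gamma_k'$ with $|\zeta|\leq2R_k$. So $D_k=0$ for $|x|<4R_k$, and $D_k=-\gamma_k'$ for $|x|\geq70R_k$. By \eqref{eq:gamma},
\[
|D_k(t,x)|\leq C\tilde h(|x|)\big(\one_{R_k\leq|x|\leq70R_k}+8^{-k}\big).
\]
The sets $I_n$ are disjoint, so summing these bounds gives $|u_n|\leq C\tilde h(|x|)$, uniformly in $n$ and $\omega$.

Moreover, $u_n=u_{n-1}$ on $[0,T]\times B_{R_{k_n}}$. Thus $u_\omega=\lim u_n$ is a smooth solution, and its restriction to any ball depends on finitely many digits of $\omega$. Finally, changing $\omega_n$ from $0$ to $1$ adds $L_ne_1+g_n$ to $X_j$ for all $j\geq n$. This proves \eqref{eq:flip}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:nogo} when \eqref{eq:Dini} fails]
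Let $\mu$ be the coin tossing measure. Let $\mc F$ be a far field condition which allows at most one solution for each datum $u_\omega(0)$, and let $\Lambda$ be the set of $\omega$ for which it allows one. We have to show that $\mu(\Lambda)=0$.

By Lemma \ref{l:unique}, for $\omega\in\Lambda$ the allowed solution is $(u_\omega)^{G_\omega}$ for a unique $G_\omega\in\mc G$. The graph of $\omega\mapsto G_\omega$ is therefore the preimage of $\mc F$ by the continuous map $(\omega,G)\mapsto(u_\omega)^G$, so it is a Borel set. By the Lusin--Souslin theorem \cite[Theorem 15.1]{Kechris}, if a continuous map between Polish spaces is injective on a Borel set, then the image of that set is Borel. Applied to the projection $(\omega,G)\mapsto\omega$ and to Borel subsets of the graph, it shows that $\Lambda$ and $\omega\mapsto G_\omega$ are Borel.

Suppose that $\mu(\Lambda)>0$. Then there is a Borel set $A\subset\Lambda$ of positive measure on which the values $G_\omega''(0)$ differ by at most $1$. Approximating $A$ by sets which depend on finitely many digits, we see that $\mu(A\cap\sigma_nA)\to\mu(A)>0$ as $n\to+\infty$. So there are $n$ and $\omega$, with $\omega_n=0$, such that $\omega$ and $\sigma_n\omega$ both lie in $A$. By \eqref{eq:flip},
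\[
(u_{\sigma_n\omega})^{G_\omega+g_n}(t,x)=(u_\omega)^{G_\omega}(t,x+L_ne_1).
\]
The right-hand side lies in $\mc F$ by translation invariance. Therefore $G_{\sigma_n\omega}=G_\omega+g_n$. Since $|g_n''(0)|\geq2$, this contradicts the choice of $A$. Hence $\mu(\Lambda)=0$, and in particular no far field condition in $\mc X_h$ is determining.
\end{proof}

\end{document}
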